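# Two-parameter Fleming–Viot diffusions via linear-fractional branching

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $\alpha\in(0,1)$ and $\theta\ge0$, Forman, Rizzolo, Shi and Winkel constructed diffusions on purely atomic probability measures that preserve the Pitman–Yor law. Their proof rests on stable processes marked by squared Bessel excursions and on a theory of interval partition evolutions. We give a short proof that works directly with the transition kernels. These kernels describe a linear-fractional branching process, so the Chapman–Kolmogorov equations reduce to two linear identities. A moment bound in total variation then gives continuous, purely atomic paths, from every initial state.

## 1. Introduction

The Fleming–Viot process with parent-independent mutation, studied by Ethier and Kurtz [2], has the Dirichlet process as its equilibrium. The Dirichlet process is the case $\alpha=0$ of the Pitman–Yor family, whose ranked atom sizes have the Poisson–Dirichlet laws $\mathtt{PD}(\alpha,\theta)$. Petrov [17] found diffusions of ranked sequences that preserve these laws, and Feng and Sun [3] conjectured that measure-valued counterparts exist. Forman, Rizzolo, Shi and Winkel [9] constructed such processes for $\alpha\in(0,1)$ and $\theta\ge0$. Their ranked masses were identified with Petrov's diffusions in [8].

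In this paper we give a simpler proof of the main theorem of [9]. Apart from general tools of probability, it needs only the transition laws of squared Bessel processes, Pitman and Yor's subordinator representation of $\mathtt{PD}(\alpha,\theta)$, and classical formulas for Bessel functions.

Fix $\alpha\in(0,1)$ and $\theta\ge0$ throughout. The Pitman–Yor law $\mathtt{PDRM}(\alpha,\theta)$ is the distribution of

$$\overline\Pi_\theta=\sum_{i\ge1}W_i\prod_{j<i}(1-W_j)\,\delta(U_i),\tag{1.1}$$

where the $W_i\sim\mathtt{Beta}(1-\alpha,\theta+i\alpha)$ and $U_i\sim\mathtt{Unif}[0,1]$ are all independent. We write $\mathtt{Gamma}(a,r)$ for the gamma law with shape $a$ and rate $r$, which is the point mass at $0$ when $a=0$.

### 1.1. Main results

Let $\mathcal M$ be the space of finite measures on $[0,1]$ with the Prokhorov metric $d_{\mathcal M}$, and let $\|\pi\|$ denote total mass. Let $\mathcal M^a$ and $\mathcal M_1^a$ be the subspaces of purely atomic measures and of purely atomic probability measures. When we write $\pi=\sum_ib_i\delta(x_i)$, the $b_i$ are positive and the $x_i$ distinct.

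We first recall the kernels of [9]. For $b,r>0$, let $L_{b,r}$ have Laplace transform

$$\mathbf E\big[e^{-qL_{b,r}}\big]=\Big(\frac{r+q}{r}\Big)^{\alpha}\,\frac{e^{br^2/(r+q)}-1}{e^{br}-1},\qquad q\ge0.\tag{1.2}$$

With $I_\nu$ the modified Bessel function of the first kind, put

$$p_{b,r}(c)=\frac{I_{1+\alpha}(2w)}{I_{-1-\alpha}(2w)+\alpha w^{-1-\alpha}/\Gamma(1-\alpha)},\qquad w=r\sqrt{bc}.\tag{1.3}$$

Lemma 3.1 confirms that these definitions make sense. Let $Q_{b,x,r}$ be the law of a random measure that equals $0$ with probability $e^{-br}$ and otherwise equals

$$L_{b,r}\,\delta(X)+G\,\overline\Pi_\alpha .$$

Here $(L_{b,r},X)$, $G\sim\mathtt{Gamma}(\alpha,r)$ and $\overline\Pi_\alpha$ are independent. Given $L_{b,r}=c$, the location $X$ is $x$ with probability $p_{b,r}(c)$, and is otherwise uniform on $[0,1]$. We call $L_{b,r}\delta(X)$ the *distinguished atom*.

**Definition 1.1.** Let $y>0$, $r=1/(2y)$ and $\pi=\sum_ib_i\delta(x_i)\in\mathcal M^a$. Take independent $G_0\sim\mathtt{Gamma}(\theta,r)$, $\overline\Pi_\theta$ and $\Pi_i\sim Q_{b_i,x_i,r}$. Then $K_y(\pi,\cdot)$ is the law of $G_0\overline\Pi_\theta+\sum_i\Pi_i$. The kernel $K_0$ is the identity.

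Since $\sum_i(1-e^{-b_ir})\le r\|\pi\|$, almost surely only finitely many $\Pi_i$ are nonzero.

*Remark.* The arXiv version of [9] prints $(2w)^{-1-\alpha}$ for $w^{-1-\alpha}$ in (1.3). This is a misprint, as it makes the denominator negative for small $c$. By Lemma 3.1, formula (1.3) is the conditional survival probability of the initial atom, which is the meaning given to $p_{b,r}(c)$ in the proof of [9, Proposition 2.12].

A *path-continuous Hunt process* on a Borel subset of a Polish space is a family of laws of continuous paths, one starting from each state, that depends on the state in a Borel way and is strong Markov for the completed right-continuous natural filtration; cf. [15, Appendix A]. Quasi-left-continuity is automatic for continuous paths.

**Theorem 1.2** ([9, Theorem 1.2]). *The kernels $(K_y,\,y\ge0)$ are the transition semigroup of a path-continuous Hunt process on $(\mathcal M^a,d_{\mathcal M})$. Its paths are even continuous in total variation.*

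This process is the *self-similar $(\alpha,\theta)$-superprocess*, $\mathtt{SSSP}(\alpha,\theta)$.

**Definition 1.3.** For an $\mathtt{SSSP}(\alpha,\theta)$ $\boldsymbol\pi=(\pi^y,\,y\ge0)$ with $\pi^0\ne0$, set

$$\rho(u)=\inf\Big\{y\ge0:\int_0^y\frac{dz}{\|\pi^z\|}>u\Big\},\qquad \overline\pi^u=\frac{\pi^{\rho(u)}}{\|\pi^{\rho(u)}\|},\qquad u\ge0.$$

Then $(\overline\pi^u,\,u\ge0)$ is the *$(\alpha,\theta)$-Fleming–Viot process*, $\mathtt{FV}(\alpha,\theta)$.

The main theorem reads as follows.

**Theorem 1.4** ([9, Theorem 1.7]). *For all $\alpha\in(0,1)$ and $\theta\ge0$, $\mathtt{FV}(\alpha,\theta)$ is a path-continuous Hunt process on $(\mathcal M^a_1,d_{\mathcal M})$, and $\mathtt{PDRM}(\alpha,\theta)$ is a stationary distribution for it.*

### 1.2. Construction from linear-fractional kernels

In [9], the superprocess is read off the levels of a stable process whose jumps carry squared Bessel excursions, and the semigroup property follows from Markov properties of that picture. The argument draws on [5, 6, 7] and needs a separate excursion theory for $\theta>0$. The later developments [10, 22] build on the same construction. Other methods address different processes. Duality gives the transition function of Petrov's diffusion [12]. Dirichlet forms give labelled diffusions with modified diffusion coefficients, as well as a labelled version of Petrov's diffusion when $\alpha=1/2$ [4].

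We replace the marked stable process by two observations.

*The branching is linear-fractional.* Regard each atom as a particle $(b,x)$. The generating functional of its descendants at time $y$ is $1-V_yh(b,x)$, where

$$V_yh=\frac{M_yh}{1+m_y(h)}$$

for a linear operator $M_y$ and a measure $m_y$. Such maps compose like matrices. It is therefore enough to check that $M_yM_z=M_{y+z}$ and $m_z+m_yM_z=m_{y+z}$.

*Total variation is controlled by the old atoms.* For $\pi=\sum_ib_i\delta(x_i)$ and $\pi'\in\mathcal M^a$,

$$d_{\rm TV}(\pi,\pi'):=\sum_x\big|\pi'\{x\}-\pi\{x\}\big|=\|\pi'\|-\|\pi\|+2\sum_i\big(b_i-\pi'\{x_i\}\big)^+.\tag{1.4}$$

The total mass and each old atom evolve as squared Bessel processes. Kolmogorov's criterion then applies, and we never have to describe how new atoms appear.

Several ingredients come from earlier work. The kernels are those of [9], extending [7], and their action on the total mass is computed in [7]. That linear-fractional laws are closed under iteration is classical for one type; see Sagitov [21] and Lindo and Sagitov [16] for discrete-time processes with many types. Our treatment of continuity at time zero is in substance that of [9, Proposition 3.3]. Section 4 follows the plan of [9, Section 6], where the time-change is modelled on Shiga [23], and we shorten it with the intertwining argument of Rogers and Pitman [20].

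No result of [5]–[10] is used in the proofs. We do not reprove the representation by marked stable processes, or the further path properties obtained from it in [9]. Theorem 1.4 does not involve them.

### 1.3. Organization of the paper

Section 2 collects standard facts. In Section 3 we establish the semigroup property, path-continuity and the strong Markov property, which prove Theorem 1.2. In Section 4 we prove Theorem 1.4.

## 2. Preliminaries on atomic measures and squared Bessel processes

From now on $r=1/(2y)$. For $q\ge0$ we write $q_y=q/(1+2yq)$ and $e_q(b)=1-e^{-qb}$.

### 2.1. Product functionals

Measurability always refers to $d_{\mathcal M}$. The map $(\pi,x)\mapsto\pi\{x\}$ is upper semicontinuous, hence Borel. So $\mathcal M^a=\{\pi:\int\mathbf 1\{\pi\{x\}=0\}\,\pi(dx)=0\}$ is a Borel subset of $\mathcal M$. Likewise, for Borel $f\ge0$, the sum

$$\sum_if(b_i,x_i)=\int \frac{f(\pi\{x\},x)}{\pi\{x\}}\,\pi(dx)$$

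is a Borel function of $\pi\in\mathcal M^a$. The metric $d_{\rm TV}$ is lower semicontinuous, hence jointly Borel, and it is stronger than $d_{\mathcal M}$. The space $(\mathcal M^a,d_{\rm TV})$ is complete, being the positive cone of $\ell^1([0,1])$.

Let $\mathcal B$ be the vector space of Borel functions $h$ on $(0,\infty)\times[0,1]$ such that $|h(b,x)|\le C(1\wedge b)$ for some constant $C$. Let $\mathcal H$ consist of those $h\in\mathcal B$ that take values in $[0,1]$ and are continuous in $b$ for each $x$. For $h\in\mathcal H$, define

$$F_h(\pi)=\prod_i\big(1-h(b_i,x_i)\big).$$

In particular, $F_{e_q}(\pi)=e^{-q\|\pi\|}$.

**Lemma 2.1.** *Each $F_h$, $h\in\mathcal H$, is Borel and $d_{\rm TV}$-continuous. A probability measure on $\mathcal M^a$ is determined by the integrals of the $F_h$. A family of such measures is a kernel if these integrals are Borel in the parameter.*

*Proof.* Taking $f=-\log(1-h)$ above shows that $F_h$ is Borel. Put $h(0,x)=0$ and let $d_{\rm TV}(\pi_n,\pi)\to0$. For finite $J\subset[0,1]$,

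$$|F_h(\pi_n)-F_h(\pi)|\le\sum_{x\in J}\big|h(\pi_n\{x\},x)-h(\pi\{x\},x)\big|+C(\pi_n+\pi)(J^c).$$

The right side tends to $2C\pi(J^c)$, which can be made arbitrarily small.

For continuous $\phi\ge0$, the choice $h(b,x)=1-e^{-b\phi(x)}$ gives $F_h(\pi)=\exp(-\int\phi\,d\pi)$. These functions are closed under products and generate the Borel $\sigma$-algebra. The remaining claims follow from the monotone class theorem. ∎

### 2.2. Squared Bessel processes

Let $\mathtt{BESQ}_b(\kappa)$ be the continuous Markov process solving $dZ_y=\kappa\,dy+2\sqrt{Z_y}\,dB_y$ with $Z_0=b\ge 0$, absorbed at $0$ if $\kappa\le0$. For $\kappa=2\theta$ we have [19, Section XI.1]

$$\mathbf E\big[e^{-qZ_y}\big]=(1+2yq)^{-\theta}e^{-bq_y}.\tag{2.1}$$

For $\kappa=-2\alpha$ and $b>0$, the law of $Z_y$ on $(0,\infty)$ has density [11, Section 3]

$$s_y(b,c)=r\,(b/c)^{(1+\alpha)/2}\,e^{-r(b+c)}\,I_{1+\alpha}\big(2r\sqrt{bc}\big).\tag{2.2}$$

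We write $\|\cdot\|_k$ for the $L^k$ norm of a random variable.

**Lemma 2.2.** *Let $Z\sim\mathtt{BESQ}_b(\kappa)$, $k\ge2$ and $\gamma\in[0,1/2]$. With $C$ depending only on $\kappa$ and $k$,*

$$\|Z_y-b\|_k\le C\big(y+\sqrt{by}\big),\qquad \|(b-Z_y)^+\|_k\le C\,y^\gamma b^{1-\gamma}.$$

*Proof.* The quantity $\Delta=\|\sup_{z\le y}|Z_z-b|\|_k$ is finite, since the coefficients grow at most linearly. The Burkholder–Davis–Gundy inequality gives

$$\Delta\le|\kappa|y+C'\sqrt{y(b+\Delta)}\le|\kappa|y+C'\sqrt{by}+\tfrac12C'^2y+\tfrac12\Delta.$$

This proves the first bound. If $y\le b$, the second follows because $y\le\sqrt{by}\le y^\gamma b^{1-\gamma}$. If $y>b$, use $(b-Z_y)^+\le b\le y^\gamma b^{1-\gamma}$. ∎

The next fact is a familiar part of Lamperti's representation [14].

**Lemma 2.3.** *Let $Z\sim\mathtt{BESQ}_b(2\theta)$ with $b>0$, and let $\zeta\le\infty$ be its hitting time of $0$. Then $A_y=\int_0^ydz/Z_z$ tends to infinity almost surely as $y\uparrow\zeta$.*

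*Proof.* For $y<\zeta$, Itô's formula gives

$$\log Z_y=\log b+(2\theta-2)A_y+2\int_0^yZ_z^{-1/2}\,dB_z,$$

and the last term has quadratic variation $4A_y$. Almost surely on $\{A_{\zeta-}<\infty\}$, therefore, $Z_y$ has a limit in $(0,\infty)$ as $y\uparrow\zeta$. This forces $\zeta=\infty$ and then $A_{\zeta-}=\infty$. So the event is null. ∎

### 2.3. Poisson–Dirichlet random measures

Define a measure on $(0,\infty)\times[0,1]$ by

$$m_y(dc,dx)=\frac{\alpha}{\Gamma(1-\alpha)}\,r^{-\alpha}c^{-1-\alpha}e^{-rc}\,dc\,dx.$$

It integrates every $h\in\mathcal B$, and

$$1+m_y(e_q)=(1+2yq)^\alpha.\tag{2.3}$$

**Lemma 2.4** (Pitman and Yor [18, Proposition 21]). *Let $S\sim\mathtt{Gamma}(\theta/\alpha,1)$. Given $S$, let $(c_j,u_j)$ be the points of a Poisson process with intensity $Sm_y$. Then $\sum_jc_j\delta(u_j)$ has the law of $G_0\overline\Pi_\theta$, where $G_0\sim\mathtt{Gamma}(\theta,r)$ is independent of $\overline\Pi_\theta$.*

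The cited statement has $\theta>0$, $r=1$ and no locations; the form above follows by scaling and independent marking. For $\theta=0$ both measures vanish. By the exponential formula for Poisson processes,

$$\mathbf E\big[F_h(G_0\overline\Pi_\theta)\big]=\mathbf E\big[e^{-Sm_y(h)}\big]=\big(1+m_y(h)\big)^{-\theta/\alpha},\qquad h\in\mathcal H.\tag{2.4}$$

## 3. Self-similar $(\alpha,\theta)$-superprocesses

### 3.1. The semigroup property

Put

$$\ell_y(b,c)=e^{-r(b+c)}\sum_{n\ge1}\frac{(rb)^n}{n!}\,\frac{r^{n-\alpha}c^{n-\alpha-1}}{\Gamma(n-\alpha)}.$$

**Lemma 3.1.** *The function $\ell_y(b,\cdot)/(1-e^{-br})$ is a probability density with Laplace transform (1.2). Moreover, $p_{b,r}(c)=s_y(b,c)/\ell_y(b,c)\in(0,1]$.*

*Proof.* Termwise integration gives

$$\int_0^\infty e^{-qc}\ell_y(b,c)\,dc=e^{-br}\sum_{n\ge1}\frac{(rb)^n}{n!}\Big(\frac r{r+q}\Big)^{n-\alpha}=(1+2yq)^\alpha\big(e^{-bq_y}-e^{-br}\big),\tag{3.1}$$

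which is the first claim. Let $w=r\sqrt{bc}$. In the series

$$I_{-1-\alpha}(2w)=\sum_{n\ge0}\frac{w^{2n-1-\alpha}}{n!\,\Gamma(n-\alpha)},$$

the term $n=0$ is $-\alpha w^{-1-\alpha}/\Gamma(1-\alpha)$. Hence $\ell_y(b,c)$ equals $r(b/c)^{(1+\alpha)/2}e^{-r(b+c)}$ times the denominator of (1.3). By (2.2), $p_{b,r}=s_y/\ell_y$.

Finally, the connection formula and integral representation of the Macdonald function [1, 10.27.4 and 10.32.10] give

$$I_{1+\alpha}(2w)-I_{-1-\alpha}(2w)=\frac{w^{-1-\alpha}}{\Gamma(\alpha)\Gamma(1-\alpha)}\int_0^\infty t^\alpha e^{-t-w^2/t}\,dt\le\frac{\alpha\,w^{-1-\alpha}}{\Gamma(1-\alpha)}.$$

So $p_{b,r}(c)\le1$. ∎

For $h\in\mathcal B$, let $\bar h(c)=\int_0^1h(c,x)\,dx$, and define positive linear operators

$$\begin{aligned}
P_yh(b,x)&=\int_0^\infty s_y(b,c)\,h(c,x)\,dc,\\
D_yh(b,x)&=P_yh(b,x)+\int_0^\infty(\ell_y-s_y)(b,c)\,\bar h(c)\,dc,\\
M_yh(b,x)&=D_yh(b,x)+(1-e^{-br})\,m_y(h).
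\end{aligned}$$

By Lemma 3.1, $D_yh(b,x)$ is the expectation of $h$ at the distinguished atom under $Q_{b,x,r}$, with value $0$ when there is no such atom. From (3.1) and (2.3),

$$\begin{aligned}
M_ye_q(b)&=(1-e^{-br})-(1+2yq)^\alpha\big(e^{-bq_y}-e^{-br}\big)+(1-e^{-br})\big((1+2yq)^\alpha-1\big)\\
&=(1+2yq)^\alpha\,e_{q_y}(b).
\end{aligned}\tag{3.2}$$

For $q>0$, the function $e_q(b)$ lies between two positive multiples of $1\wedge b$. So (3.2) also shows that $M_y$ maps $\mathcal B$ into itself.

**Lemma 3.2.** *For $y,z>0$ and $h\in\mathcal B$,*

$$M_yM_zh=M_{y+z}h,\qquad m_z(h)+m_y(M_zh)=m_{y+z}(h).$$

*Proof.* Writing $h=(h-\bar h)+\bar h$ reduces the claim to two cases.

Suppose first that $\bar h=0$. Then $m_z(h)=0$, $M_zh=P_zh$ and $\overline{P_zh}=0$, for every $z$. The first identity is now the Chapman–Kolmogorov equation of $\mathtt{BESQ}(-2\alpha)$ killed at $0$. All terms of the second vanish.

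Suppose next that $h$ does not depend on $x$. Each side of each identity is then the integral of $h$ against a positive measure on $(0,\infty)$ that integrates $1\wedge c$. Such a measure is determined by the integrals of the $e_q$: differentiate in $q$ and use uniqueness of Laplace transforms. We may thus take $h=e_q$. Since

$$(q_z)_y=q_{y+z},\qquad(1+2zq)(1+2yq_z)=1+2(y+z)q,$$

formula (3.2) gives the first identity. With (2.3), it also gives

$$1+m_z(e_q)+m_y(M_ze_q)=(1+2zq)^\alpha\big(1+m_y(e_{q_z})\big)=1+m_{y+z}(e_q).\qquad∎$$

**Proposition 3.3** (Semigroup property). *For $h\in\mathcal H$ and $y>0$, the function $V_yh=M_yh/(1+m_y(h))$ belongs to $\mathcal H$, and*

$$K_yF_h=\big(1+m_y(h)\big)^{-\theta/\alpha}F_{V_yh}.\tag{3.3}$$

*The $K_y$ are Borel kernels on $\mathcal M^a$, and $K_yK_z=K_{y+z}$.*

*Proof.* The atoms of the various summands in Definition 1.1 almost surely have distinct locations, so $F_h$ factorizes over these summands. For $\Pi\sim Q_{b,x,r}$, formula (2.4) with $\theta=\alpha$ gives

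$$\mathbf E[F_h(\Pi)]=e^{-br}+\frac{1-e^{-br}-D_yh(b,x)}{1+m_y(h)}=1-V_yh(b,x).$$

Independence and (2.4) now yield (3.3).

The last display shows that $0\le V_yh\le1$, and we know that $V_yh\in\mathcal B$. Continuity in $b$ follows by dominated convergence, because $0\le s_y\le\ell_y$ and $e^{br}\ell_y(b,c)$ increases with $b$. So $V_yh\in\mathcal H$, and $K_y$ is a kernel by Lemma 2.1.

By Lemma 3.2,

$$\big(1+m_z(h)\big)\big(1+m_y(V_zh)\big)=1+m_{y+z}(h),\qquad V_yV_zh=\frac{M_yM_zh}{1+m_{y+z}(h)}=V_{y+z}h.$$

Two applications of (3.3) give $K_yK_zF_h=K_{y+z}F_h$, and Lemma 2.1 completes the proof. ∎

Since $\mathcal M^a$ is a Borel subset of a Polish space, Kolmogorov's extension theorem provides a Markov process $(\pi^y,\,y\ge0)$ with semigroup $(K_y)$ starting from any $\pi\in\mathcal M^a$.

**Corollary 3.4.** *This process has the following properties.*

1. *$(\|\pi^y\|)$ has the finite-dimensional distributions of $\mathtt{BESQ}_{\|\pi\|}(2\theta)$.*
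2. *For fixed $x$, $(\pi^y\{x\})$ has the finite-dimensional distributions of $\mathtt{BESQ}_{\pi\{x\}}(-2\alpha)$.*
3. *For $a>0$, $(a\pi^{y/a})$ is Markov with semigroup $(K_y)$ and starts from $a\pi$.*

*Proof.* By (2.3) and (3.2), $V_ye_q=e_{q_y}$. So (3.3) with $h=e_q$ is the formula (2.1) for the total mass.

Under $K_y(\pi,\cdot)$, almost surely no uniform location equals $x$. Thus the mass at $x$ is $0$ if $\pi\{x\}=0$. Otherwise it has density $s_y(\pi\{x\},\cdot)$ on $(0,\infty)$, by Lemma 3.1.

These statements hold for every $\pi$, so the Markov property gives (1) and (2). For (3), note that $aL_{b,r}$ has the law of $L_{ab,r/a}$ and that $p_{ab,r/a}(ac)=p_{b,r}(c)$. The gamma variables scale in the same way, and $br$ is unchanged. ∎

### 3.2. Path-continuity

Fix $0<\gamma<\min(1-\alpha,1/2)$ and an integer $k>1/\gamma$. Put

$$\Sigma(\pi)=\sum_ib_i^{1-\gamma}\in[0,\infty].$$

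**Lemma 3.5.** *There is a constant $C=C(\alpha,\theta,k)$ such that, for every initial state $\pi\in\mathcal M^a$,*

$$\big\|d_{\rm TV}(\pi,\pi^y)\big\|_k\le C\,y^\gamma\big(1+\Sigma(\pi)\big),\qquad 0\le y\le1.\tag{3.4}$$

*Moreover, for every $\pi\in\mathcal M^a$, the moment $\mathbf E[\Sigma(\pi^y)^k]$ is bounded for $y$ in compact subsets of $(0,\infty)$.*

*Proof.* Apply Minkowski's inequality to (1.4). By Corollary 3.4 and Lemma 2.2,

$$\big\|d_{\rm TV}(\pi,\pi^y)\big\|_k\le C\big(y+\sqrt{y\|\pi\|}\big)+Cy^\gamma\sum_ib_i^{1-\gamma}.$$

Since $\|\pi\|^{1/2}\le1+\|\pi\|^{1-\gamma}\le1+\Sigma(\pi)$, this gives (3.4).

For the second claim, realize $\pi^y$ as in Definition 1.1, and let $N$ be the number of nonzero $\Pi_i$. It is a sum of independent Bernoulli variables with means $1-e^{-b_ir}$, so it is stochastically dominated by a Poisson variable with mean $r\|\pi\|$. As $c^{1-\gamma}\le1+c$, the distinguished atoms contribute at most $N+\|\pi^y\|$ to $\Sigma(\pi^y)$.

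By Lemma 2.4 and superposition, the remaining atoms form a Poisson process with random intensity $Sm_y$, where $S\sim\mathtt{Gamma}(N+\theta/\alpha,1)$ given $N$. Given $S$, their contribution to $\Sigma(\pi^y)$ has $j$th cumulant

$$S\int c^{j(1-\gamma)}\,m_y(dc,dx)=C_j\,S\,y^{j(1-\gamma)},\qquad j\ge1.$$

Here $C_j<\infty$ because $1-\gamma>\alpha$. The conditional $k$th moment of this contribution is therefore a polynomial in $S$ and $y^{1-\gamma}$. Each moment of $N$, $S$ and $\|\pi^y\|$ is bounded for $y$ in compact subsets of $(0,\infty)$, and the claim follows. ∎

**Proposition 3.6** (Path-continuity). *For every $\pi\in\mathcal M^a$, the process $(\pi^y,\,y\ge0)$ has a modification with $d_{\rm TV}$-continuous paths in $\mathcal M^a$.*

*Proof.* Let $I\subset(0,\infty)$ be a compact interval of length at most $1$. The Markov property and Lemma 3.5 give

$$\mathbf E\big[d_{\rm TV}(\pi^y,\pi^z)^k\big]\le C_{I,\pi}\,|z-y|^{k\gamma},\qquad y,z\in I,$$

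where $k\gamma>1$. We apply the chaining argument of the Kolmogorov–Chentsov theorem [13, Theorem 3.23]. It uses only the triangle inequality and the measurability of the distances $d_{\rm TV}(\pi^y,\pi^z)$, so separability is not needed. It shows that, almost surely, the path is uniformly $d_{\rm TV}$-continuous on the dyadic times of each such $I$.

By completeness of $(\mathcal M^a,d_{\rm TV})$, the path extends from the dyadic times to a continuous $\mathcal M^a$-valued path on $(0,\infty)$. The moment bound and Fatou's lemma show that this extension is a modification.

It remains to treat time $0$. By Corollary 3.4 and the continuity of squared Bessel paths, almost surely $\|\pi^y\|\to\|\pi\|$ and $\pi^y\{x_i\}\to b_i$ for all $i$, as $y\downarrow0$ through dyadic times. The $i$th term of the last sum in (1.4) is at most $b_i$. Dominated convergence gives $d_{\rm TV}(\pi,\pi^y)\to0$ along dyadic times, and hence along all times by continuity on $(0,\infty)$. ∎

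### 3.3. Strong Markov property and proof of Theorem 1.2

Let $\mathbb Q_\pi$ be the law of this modification on the space of $d_{\rm TV}$-continuous paths, with the $\sigma$-algebra generated by the coordinates. The map $\pi\mapsto\mathbb Q_\pi$ is a kernel because the $K_y$ are kernels. Let $(\mathcal F^y)$ be the right-continuous natural filtration. As usual, completing it does not affect the strong Markov property.

**Proposition 3.7** (Strong Markov property). *Take any initial distribution, and let $Y$ be a finite $(\mathcal F^y)$-stopping time. Given $\mathcal F^Y$, the process $(\pi^{Y+z},\,z\ge0)$ has law $\mathbb Q_{\pi^Y}$.*

*Proof.* Let $E\in\mathcal F^Y$ and $Y_n=2^{-n}(\lfloor2^nY\rfloor+1)$. For each possible value $y$ of $Y_n$, the event $E\cap\{Y_n=y\}$ lies in $\sigma(\pi^v,\,v\le y)$. The simple Markov property gives

$$\mathbf E\big[\mathbf 1_E\,F_h(\pi^{Y_n+z})\big]=\mathbf E\big[\mathbf 1_E\,K_zF_h(\pi^{Y_n})\big],\qquad h\in\mathcal H.$$

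Both $F_h$ and $K_zF_h$ are bounded and $d_{\rm TV}$-continuous, by Lemma 2.1 and Proposition 3.3. Letting $n\to\infty$, we may replace $Y_n$ by $Y$. By Lemma 2.1, $\pi^{Y+z}$ has conditional law $K_z(\pi^Y,\cdot)$ given $\mathcal F^Y$. Repeating this at the stopping times $Y+z_1<Y+z_2<\cdots$ identifies all finite-dimensional distributions. ∎

*Proof of Theorem 1.2.* The state space is a Borel subset of $\mathcal M$ by Section 2.1. The other requirements are Propositions 3.3, 3.6 and 3.7. ∎

## 4. $(\alpha,\theta)$-Fleming–Viot processes

Write $Z_y=\|\pi^y\|$. By Corollary 3.4 and path-continuity, $Z$ is a $\mathtt{BESQ}(2\theta)$. Denote its semigroup by $(T_y)$.

### 4.1. Pseudo-stationarity

For $b\ge0$, let $\Lambda(b,\cdot)$ be the law of $b\overline\Pi_\theta$.

**Proposition 4.1.** *For all $y>0$, we have $\Lambda K_y=T_y\Lambda$.*

*Proof.* First let $\theta>0$. By (2.1), $T_z(0,\cdot)=\mathtt{Gamma}(\theta,1/(2z))$. Definition 1.1 thus says that $K_z(0,\cdot)=T_z\Lambda(0,\cdot)$, and so

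$$T_z\Lambda K_y(0,\cdot)=K_{z+y}(0,\cdot)=T_zT_y\Lambda(0,\cdot).$$

For $h\in\mathcal H$, the function $\varphi=\Lambda K_yF_h-T_y\Lambda F_h$ therefore satisfies

$$\int_0^\infty\varphi(b)\,b^{\theta-1}e^{-b/(2z)}\,db=0\qquad\text{for all }z>0.$$

The function $\varphi$ is bounded and continuous. Indeed, $F_h$ and $K_yF_h$ are $d_{\rm TV}$-continuous, and $T_y$ preserves bounded continuous functions by (2.1). Uniqueness of Laplace transforms gives $\varphi=0$. By (3.3), this means

$$\big(1+m_y(h)\big)^{-\theta/\alpha}\,\mathbf E\big[F_{V_yh}(b\overline\Pi_\theta)\big]=\mathbf E\big[F_h(Z^{(\theta)}_y\,\overline\Pi_\theta)\big],\tag{4.1}$$

where $Z^{(\theta)}\sim\mathtt{BESQ}_b(2\theta)$ is independent of $\overline\Pi_\theta$.

Now let $\theta\downarrow0$ along a sequence, noting that $V_y$ and $m_y$ do not depend on $\theta$. The independent variables $Z^{(\theta)}_y,W_1,W_2,\dots$ each converge in law to their counterparts at $\theta=0$. Couple them so that each converges almost surely, and keep the $U_i$ in (1.1) fixed. Scheffé's lemma gives $d_{\rm TV}(\overline\Pi_\theta,\overline\Pi_0)\to0$, so (4.1) holds for $\theta=0$ too. Lemma 2.1 completes the proof. ∎

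**Corollary 4.2.** *Let $\pi^0\sim\mathtt{PDRM}(\alpha,\theta)$ and $y>0$. Given $(Z_z,\,z\le y)$, the measure $\pi^y$ has law $\Lambda(Z_y,\cdot)$.*

*Proof.* This is the argument of [20]. Let $g_1,\dots,g_n$ be bounded Borel functions of the mass, viewed as multiplication operators. They commute with $\Lambda$, because $\Lambda(b,\cdot)$ is carried by measures of mass $b$.

Take $0=y_0<\dots<y_n=y$ and $t_j=y_j-y_{j-1}$, and let $f$ be bounded and Borel. Using Proposition 4.1 to move $\Lambda$ to the right,

$$\begin{aligned}
\mathbf E\Big[f(\pi^y)\prod_jg_j(Z_{y_j})\Big]&=\big(\Lambda K_{t_1}g_1\cdots K_{t_n}g_nf\big)(1)\\
&=\big(T_{t_1}g_1\cdots T_{t_n}g_n\Lambda f\big)(1)=\mathbf E\Big[\Lambda f(Z_y)\prod_jg_j(Z_{y_j})\Big].\qquad∎
\end{aligned}$$

### 4.2. De-Poissonization and proof of Theorem 1.4

*Paths and measurability.* Let $\pi^0\ne0$, let $A_y=\int_0^ydz/Z_z\in[0,\infty]$, and let $\zeta$ be the hitting time of $0$ by $Z$. By Lemma 2.3, $\rho$ is almost surely a continuous increasing bijection from $[0,\infty)$ onto $[0,\zeta)$, with inverse $A$. Hence $\Phi(\boldsymbol\pi):=(\overline\pi^u,\,u\ge0)$ is a $d_{\rm TV}$-continuous path in $\mathcal M_1^a$, and it is a measurable function of $\boldsymbol\pi$.

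For $\pi\in\mathcal M_1^a$, let $\overline{\mathbb Q}_\pi$ be the law of $\Phi(\boldsymbol\pi)$ under $\mathbb Q_\pi$. This is a kernel, and under $\overline{\mathbb Q}_\pi$ the path starts at $\pi$.

Replacing $\boldsymbol\pi$ by $(a\pi^{y/a})$ replaces $\rho$ by $a\rho$ and leaves $\Phi(\boldsymbol\pi)$ unchanged. By Corollary 3.4(3),

$$\Phi(\boldsymbol\pi)\text{ has law }\overline{\mathbb Q}_{\pi/\|\pi\|}\text{ under }\mathbb Q_\pi,\qquad\text{for every }\pi\in\mathcal M^a\setminus\{0\}.\tag{4.2}$$

*Strong Markov property.* We work with completed filtrations. Since $\{\rho(u)<y\}=\{A_y>u\}$, each $\rho(u)$ is an $(\mathcal F^y)$-stopping time, and $(\overline\pi^v,\,v\le u)$ is $\mathcal F^{\rho(u)}$-measurable.

Let $U$ be a finite stopping time of the right-continuous natural filtration $(\overline{\mathcal F}^u)$ of $\Phi(\boldsymbol\pi)$, and put $Y=\rho(U)$. For $E\in\overline{\mathcal F}^U$,

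$$E\cap\{Y<y\}=\bigcup_{u>0\text{ rational}}\big(E\cap\{U<u\}\big)\cap\{\rho(u)<y\}\in\mathcal F^y.$$

Thus $Y$ is an $(\mathcal F^y)$-stopping time and $\overline{\mathcal F}^U\subset\mathcal F^Y$. Also $\pi^Y\ne0$, and the additivity of $A$ gives

$$(\overline\pi^{U+u},\,u\ge0)=\Phi(\pi^{Y+z},\,z\ge0).$$

By Proposition 3.7 and (4.2), this process has conditional law $\overline{\mathbb Q}_{\overline\pi^U}$ given $\mathcal F^Y$, and hence given $\overline{\mathcal F}^U$. So $\mathtt{FV}(\alpha,\theta)$ is a path-continuous Hunt process.

*Stationarity.* Let $\pi^0\sim\mathtt{PDRM}(\alpha,\theta)$ and $u>0$. Let $g$ be bounded and $d_{\mathcal M}$-continuous on $\mathcal M_1^a$, and put $\hat g=\mathbf E[g(\overline\Pi_\theta)]$. Define $f(\pi)=g(\pi/\|\pi\|)$ for $\pi\neq0$, and $f(0)=\hat g$. Then $\Lambda f\equiv\hat g$.

Let $Y_n=2^{-n}(\lfloor2^n\rho(u)\rfloor+1)$. For each possible value $y$ of $Y_n$, the event

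$$\{Y_n=y\}=\{A_{y-2^{-n}}\le u<A_y\}$$

is determined by $(Z_z,\,z\le y)$. Summing over $y$ and using Corollary 4.2 gives $\mathbf E[f(\pi^{Y_n})]=\hat g$.

As $n\to\infty$, we have $\pi^{Y_n}\to\pi^{\rho(u)}\ne0$, and $f$ is continuous away from $0$. Bounded convergence yields $\mathbf E[g(\overline\pi^u)]=\hat g$. Hence $\overline\pi^u\sim\mathtt{PDRM}(\alpha,\theta)$, which completes the proof of Theorem 1.4. ∎
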